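\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mint}{{-\hspace{-1.05em}\int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\loc}{{\rm loc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\title{Liouville type theorems for the stationary MHD\\ and Hall-MHD systems with growing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(u,B,p)$ be a smooth solution of the stationary MHD system in $\R^3$, with $u=\nabla\cdot\Phi$ and $B=\nabla\cdot\Psi$. We prove that $u=B=0$ in two situations. In the first, the $L^s$ mean oscillations of $\Phi$ and $\Psi$ on $B(r)$ grow at most like $r^{\frac14-\frac1{2s}}(\log r)^{\frac14+\frac3{2s}}$ for some $2<s\le6$. The power known before was $\frac13-\frac1s$, for $3<s\le 6$. In the second, $\Phi\in BMO$ and the mean oscillation of $\Psi$ is $O(r^\mu)$ for some $\mu<1$. This range of $\mu$ is optimal. In particular, $u\in BMO^{-1}$ and $B\in L^q$ imply triviality for every finite $q$, where earlier results required $q\le 6$. Both theorems extend to the Hall-MHD system under an extra growth bound on $B$.

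\medskip
\noindent{\bf keywords:} stationary MHD system, Hall-MHD system, Liouville type theorem
\end{abstract}

\section{Introduction}

This paper concerns smooth solutions in $\R^3$ of the stationary magnetohydrodynamic system
\[
(MHD)\quad\left\{\begin{aligned}
&-\Delta u+(u\cdot\nabla)u=-\nabla p+(B\cdot\nabla)B,\\
&-\Delta B+(u\cdot\nabla)B-(B\cdot\nabla)u=0,\\
&\qquad\nabla\cdot u=\nabla\cdot B=0.
\end{aligned}\right.
\]
It models the steady motion of a conducting fluid with velocity $u$, magnetic field $B$ and total pressure $p$. The Liouville problem asks which conditions at infinity force $u=B=0$. Even for the Navier--Stokes equations ($B=0$) it is not known whether a solution with finite Dirichlet integral that tends to zero must vanish.

A matrix field $\Phi\in L^1_{\loc}(\R^3;\R^{3\times3})$ is a \emph{potential} of $u$ if $u=\nabla\cdot\Phi$, that is, $u_k=\partial_i\Phi_{ik}$ in distributions. We write $B(x,r)$ for balls, $B(r)=B(0,r)$, and
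\[
f_E=\mint_E f\,dx=\frac1{|E|}\int_Ef\,dx,\qquad
M_s(f;r)=\Big(\mint_{B(r)}|f-f_{B(r)}|^s dx\Big)^{\frac1s}.
\]
Throughout, $\Phi$ and $\Psi$ are potentials of $u$ and $B$.

Conditions on potentials were introduced for the Navier--Stokes equations by Seregin \cite{ser1,ser2} and relaxed in \cite{cw0,by}. Under the assumption of a finite Dirichlet integral, \cite{cy} also treats $1\le s\le3$. For (MHD), Schulz \cite{sch} proved triviality when $u,B\in L^6\cap BMO^{-1}$. Chae and Wolf \cite{cw} proved it under the condition
\begin{equation}\label{old}
M_s(\Phi;r)+M_s(\Psi;r)\le Cr^{\frac13-\frac1s}\qquad\forall r>1
\end{equation}
with $s=6$. Chae, Kim and Wolf \cite{ckw} extended this to $3<s\le6$. Loong and Yang \cite{ly} allowed an extra factor $(\log r)^{\frac16+\frac1s}$ for antisymmetric potentials, and remarked that the power of $r$ is hard to improve by their method. Our first theorem raises this power for every $3<s<6$ and extends the range to $s>2$.

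\begin{thm}\label{t1}
Let $(u,B,p)$ be a smooth solution of (MHD). Let $2<s\le6$ and $\theta=\frac14-\frac1{2s}$. If
\begin{equation}\label{h1}
\int_1^\infty\Big(1+\frac{M_s(\Phi;r)+M_s(\Psi;r)}{r^\theta}\Big)^{-\frac{4s}{s+6}}\frac{dr}r=+\infty,
\end{equation}
then $u=B=0$. In particular, this is so if
\[
M_s(\Phi;r)+M_s(\Psi;r)\le Cr^{\frac14-\frac1{2s}}(\log r)^{\frac14+\frac3{2s}}\qquad\forall r>2.
\]
\end{thm}

Less is needed of $B$ when more is known about $u$. Chen, Li and Wang \cite{clw} showed that $u\in BMO^{-1}$ and $B\in L^{6,\infty}$ suffice, which corresponds to the growth $r^{1/2}$ for $\Psi$. The later criteria in \cite{cl,cny,zh} likewise stop at the scaling of $B\in L^6$, which is that of a finite Dirichlet integral. Our second theorem passes this threshold and reaches the optimal one.

\begin{thm}\label{t2}
Let $(u,B,p)$ be a smooth solution of (MHD). Suppose that
\begin{gather}
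\sup_{x\in\R^3,\ r\ge1}\ \mint_{B(x,r)}|\Phi-\Phi_{B(x,r)}|^6dy<+\infty,\label{h2}\\
\liminf_{r\to\infty}r^{-\mu}M_1(\Psi;r)<+\infty\qquad\text{for some }\mu<1.\label{h3}
\end{gather}
Then $u=B=0$.
\end{thm}

The theorem is false for $\mu=1$, as $u=0$, $B=e_1$, $\Psi=x_1e_1\otimes e_1$ shows. Condition \eqref{h2} involves no smallness, and by the John--Nirenberg inequality it holds if $\Phi\in BMO$.

\begin{cor}\label{cor}
Let $(u,B,p)$ be a smooth solution of (MHD) with $u\in BMO^{-1}(\R^3)$. If $\int_{B(r)}|B|\,dx=O(r^{3-\delta})$ as $r\to\infty$ for some $\delta>0$, then $u=B=0$. This applies if $B\in L^{q}(\R^3)$ with $1\le q<\infty$, or $B\in L^{q,\infty}(\R^3)$ with $1<q<\infty$.
\end{cor}

We turn to the Hall-MHD system
\[
(HMHD)\quad\left\{\begin{aligned}
&-\Delta u+(u\cdot\nabla)u=-\nabla p+(B\cdot\nabla)B,\\
&-\Delta B+(u\cdot\nabla)B-(B\cdot\nabla)u=\nabla\times((\nabla\times B)\times B),\\
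&\qquad\nabla\cdot u=\nabla\cdot B=0.
\end{aligned}\right.
\]
Here Chae and Wolf \cite{cw} assumed, besides \eqref{old} with $s=6$, that
\begin{equation}\label{oldhall}
\int_{B(r)}|B-B_{B(r)}|^6dx=o(r^8),
\end{equation}
and they expected this condition to be sharp. In \cite{ckw} it was generalized to $M_k(B;r)=o(r^{(\frac{2s}3+1)(\frac13-\frac1k)})$ for some $k>3$. We weaken it for all $s$ and $k$.

\begin{thm}\label{t3}
Let $(u,B,p)$ be a smooth solution of (HMHD). Let $2<s\le6$ and $2<k<\infty$. If, as $r\to\infty$,
\begin{equation}\label{h4}
M_s(\Phi;r)+M_s(\Psi;r)=O\big(r^{\frac14-\frac1{2s}}\big),\qquad
M_k(B;r)=o\big(r^{\frac{3s+2}4(\frac12-\frac1k)}\big),
\end{equation}
then $u=B=0$.
\end{thm}

For $s=k=6$ this replaces $o(r^8)$ by $o(r^{13})$, so \eqref{oldhall} is not sharp.

\begin{thm}\label{t4}
Theorem \ref{t2} and Corollary \ref{cor} hold for (HMHD) if in addition $\int_{B(r)}|B|^4dx=O(r^3)$ as $r\to\infty$, for instance if $B$ is bounded.
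\end{thm}

Some questions remain open. We do not know whether $\theta$ is optimal, and for $s=6$ Theorem \ref{t1} improves only the logarithmic factor of \cite{ly}. We also do not know whether \eqref{h3} can be replaced by $M_1(\Psi;r)=o(r)$, or whether the second condition in \eqref{h4} can be dropped.

For Theorems \ref{t1} and \ref{t3} we estimate the energy flux on one well chosen sphere, where two dimensional Sobolev inequalities are available. This device is known from scalar equations with rough coefficients \cite{bs,ad}. We combine it with a discrete form of the Saint-Venant argument of \cite{by,ly} and with the two-stage iteration of \cite{cw}.

In Theorems \ref{t2} and \ref{t4} the energy estimate alone allows the Dirichlet integral to grow like a power, and we use a blow-down instead. The limit is a nonzero magnetostatic equilibrium. It obeys Ohm's law with an unknown electromotive force, which comes from weak convergence. We show that this force cannot supply energy to the region between two pressure surfaces, and conclude that the limit carries no current. Integrating Ohm's law between pressure surfaces is an idea from plasma physics, going back to Kruskal and Kulsrud \cite{kk}. To carry it out for weak limits we use commutator estimates in the manner of DiPerna and Lions \cite{dl}.

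\section{Proof of Theorem \ref{t1} and Theorem \ref{t3}}

Both systems are cases of
\begin{equation}\label{sys}
\begin{aligned}
&-\Delta u+(u\cdot\nabla)u=-\nabla p+(B\cdot\nabla)B,\qquad \nabla\cdot u=\nabla\cdot B=0,\\
&\nabla\times\big(J-u\times B-\alpha J\times B\big)=0,\qquad J=\nabla\times B,
\end{aligned}
\end{equation}
with a constant $\alpha\ge0$. Put $w=(u,B)$, $\Theta=(\Phi,\Psi)$ and $G(r)=\int_{B(r)}|\nabla w|^2dx$. Multiplying the equations by $u$ and $B$ and adding gives
\begin{equation}\label{en}
|\nabla w|^2=\nabla\cdot\Big[\nabla\frac{|w|^2}2-\Big(p+\frac{|w|^2}2\Big)u+(u\cdot B)B+\alpha(J\times B)\times B\Big],
\end{equation}
where any constant may be added to $p$. For $r\ge 1$ the functions
\begin{equation}\label{sc}
\hat w(x)=rw(rx),\qquad\hat p(x)=r^2p(rx),\qquad\hat\Theta(x)=\Theta(rx)
\end{equation}
solve \eqref{sys} with $\alpha/r$ in place of $\alpha$, and $\hat w=\nabla\cdot\hat\Theta$, $\hat G(t)=rG(rt)$. Testing $f=\nabla\cdot F$ with a bump function on $B(r)$, we also get
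\begin{equation}\label{mean}
|f_{B(r)}|\le cM_1(f;r)+cr^{-1}M_1(F;r).
\end{equation}

We use three standard facts. First, let $1<l<\infty$, and let $D$ be a ball or one of the annuli $D_\tau=\{2-\tau<|x|<2+\tau\}$, $\frac12\le\tau\le1$. Then
\begin{equation}\label{nec}
\|f-f_D\|_{L^l(D)}\le c\|\nabla f\|_{W^{-1,l}(D)},
\end{equation}
with $c$ independent of $\tau$. This is dual to Bogovskii's estimate; see \cite[Lemmas 1 and 3]{tsai}. Second, on a sphere $\Sigma$ of radius between $1$ and $3$ the Gagliardo--Nirenberg inequality reads
\begin{equation}\label{gn}
\|f\|_{L^{l_2}(\Sigma)}\le c\|f\|_{L^{l_1}(\Sigma)}^{l_1/l_2}\|f\|_{W^{1,2}(\Sigma)}^{1-l_1/l_2},\qquad 2\le l_1\le l_2<\infty .
\end{equation}
Third, we use the iteration lemma \cite[V, Lemma 3.1]{gia}: if $f\ge0$ is bounded and $f(t)\le\frac12f(t')+L(t'-t)^{-\kappa}$ for $t_0\le t<t'\le t_1$, then $f(t_0)\le c(\kappa)L(t_1-t_0)^{-\kappa}$.

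When a gap $0<d\le1$ between two radii has been fixed, $X\lesssim Y$ means $X\le cd^{-\kappa}Y$. The constants $c,\kappa$ do not depend on $r$ or on the radii, and may change from line to line.

\medskip
\noindent\emph{Step 1. The flux through a good sphere.} Set
\[
q=\frac{4s}{s+2}\in(2,3],\qquad\gamma=\frac{6-q}4<1 .
\]
Then $q\le s$, $1-\gamma=\theta q/2$ and $q/2+2\gamma=3$. Fix $r\ge1$ and a number $m\ge1+\|\hat\Theta-\hat\Theta_{B(3)}\|_{L^s(B(3))}$. For $\frac12\le\tau<\tau'\le1$ put
\[
d=\tau'-\tau,\qquad D=D_{\tau+d/2},\qquad H=m^2+\int_{D_{\tau'}}|\nabla\hat w|^2dx .
\]
We begin with an interpolation inequality, as in \cite[Lemma 2.2]{by}. Let $\psi\in C_c^\infty(D_{\tau'})$ satisfy $0\le\psi\le1$, $\psi=1$ on $D$ and $|\nabla\psi|\le c/d$, and let $X=\|\psi\hat w\|_{L^q}$. Since $\frac1s+\frac{q-2}q+\frac12=1$, integration by parts and H\"older's inequality give
\[
X^q=\int\psi^q|\hat w|^{q-2}\hat w\cdot\big(\nabla\cdot(\hat\Theta-\hat\Theta_{B(3)})\big)dx
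\le cm\big(X^{q-2}H^{\frac12}+d^{-1}X^{q-1}\big).
\]
As $m\le H^{1/2}$, it follows that $X^2\lesssim mH^{1/2}$. From $\nabla\hat p=\nabla\cdot(\nabla\hat u-\hat u\otimes\hat u+\hat B\otimes\hat B)$ and \eqref{nec} we then obtain $\|\hat p-\hat p_D\|_{L^{q/2}(D)}\lesssim mH^{1/2}$.

By Chebyshev's inequality there is $t\in(2+\tau,2+\tau+d/2)$ such that $\Sigma=\partial B(t)$ satisfies $\int_\Sigma g\,dS\le10d^{-1}\int_Dg\,dx$ for each of the four functions $g=|\hat w|^q$, $|\nabla\hat w|^2$, $|\hat p-\hat p_D|^{q/2}$, $|\hat B|^k$. The last one is needed only for Theorem \ref{t3}. Thus
\begin{equation}\label{good}
\begin{gathered}
\|\hat w\|_{L^q(\Sigma)}^2+\|\hat p-\hat p_D\|_{L^{q/2}(\Sigma)}\lesssim mH^{\frac12},\\
\|\hat w\|^2_{L^2(\Sigma)}+\|\nabla\hat w\|^2_{L^2(\Sigma)}\lesssim H,\qquad
\|\hat B\|_{L^k(\Sigma)}\lesssim\|\hat B\|_{L^k(B(3))}.
\end{gathered}
\end{equation}
The exponent conjugate to $q/2$ is $\frac q{q-2}\ge q$, and \eqref{gn} yields
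\[
\|\hat w\|_{L^{q/(q-2)}(\Sigma)}\lesssim(mH^{\frac12})^{\frac{q-2}2}H^{\frac{3-q}2}.
\]
Now integrate \eqref{en} over $B(t)$. Apart from the Hall term, the flux density is at most $c(|\nabla\hat w|+|\hat p-\hat p_D|+|\hat w|^2)|\hat w|$. The $L^{q/2}(\Sigma)$ norm of the bracket is $\lesssim mH^{1/2}$. Therefore
\begin{equation}\label{key}
\hat G(2+\tau)\lesssim m^{\frac q2}H^\gamma+\alpha T,\qquad T:=r^{-1}H^{\frac12}\|\hat B\|_{L^4(\Sigma)}^2 .
\end{equation}

\medskip
\noindent\emph{Step 2. Proof of Theorem \ref{t1}.} Here $\alpha=0$. Let
\[
N(r)=1+r^{-\theta}\big(M_s(\Phi;3r)+M_s(\Psi;3r)\big),\qquad\lambda=\frac{4s}{s+6}=\frac q{2\gamma}.
\]
Condition \eqref{h1} says that $\int_1^\infty N^{-\lambda}\,dr/r=\infty$, and we may take $m=cr^\theta N(r)$. By \eqref{key} and Young's inequality,
\[
\hat G(2+\tau)\le\tfrac12\hat G(2+\tau')+cd^{-\kappa}m^{1/\theta}.
\]
The iteration lemma gives $\hat G(5/2)\le cm^{1/\theta}$, whence
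\begin{equation}\label{a}
G(r)\le cN(r)^{1/\theta}.
\end{equation}
Next take $\tau=\frac12$, $\tau'=1$ in \eqref{key}. Then $H=m^2+r(G(3r)-G(r))$, and since $3\theta\le\frac12$,
\begin{equation}\label{b}
G(r)\le cN(r)^{\frac q2}\big(G(3r)-G(r)\big)^\gamma+cN(r)^3r^{-\frac12}.
\end{equation}

Suppose $G\not\equiv0$, and put $\nu=\lambda\theta=\frac1\gamma-1>0$. We claim that for all large $r$
\begin{equation}\label{c}
N(r)^{-\lambda}\le c\big(G(r)^{-\nu}-G(3r)^{-\nu}\big)+r^{-\lambda/7}.
\end{equation}
This is clear if $N(r)\ge r^{1/7}$, and it follows from \eqref{a} if $G(3r)\ge2G(r)$. In the remaining case the last term of \eqref{b} is at most $cr^{-1/14}\le\frac12G(r)$. Hence $N(r)^{-\lambda}\le c(G(3r)-G(r))G(r)^{-1-\nu}$, which gives \eqref{c} because $G(3r)<2G(r)$.

For large $r_0$, the integral of $G(r)^{-\nu}-G(3r)^{-\nu}$ over $(r_0,\infty)$ with respect to $dr/r$ is at most $G(r_0)^{-\nu}\log3$. So \eqref{c} contradicts \eqref{h1}, and $w$ is constant. If $w\ne0$, then \eqref{mean} gives $N(r)\ge cr^{1-\theta}$, which again contradicts \eqref{h1}. \hfill$\blacksquare$

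\medskip
\noindent\emph{Step 3. Proof of Theorem \ref{t3}.} Here $\alpha=1$, and we take $m=cr^\theta$. Put
\[
H_*=r^{\frac{3s+10}4},\qquad a=\frac{r^2}{H_*},\qquad h=\frac H{H_*},\qquad
n_l=H_*^{-\frac12}a^{-\frac1l}\|\hat B\|_{L^l(\Sigma)} .
\]
These are chosen so that $m^2=cH_*a^{4/q}$ and $T=H_*h^{1/2}n_4^2$. By \eqref{h4} and \eqref{mean},
\[
\|\hat B\|_{L^k(B(3))}\le\eps(r)\,r\,a^{\frac1k-\frac12}=\eps(r)H_*^{\frac12}a^{\frac1k},\qquad\text{where }\eps(r)\to0\text{ as }r\to\infty .
\]
So \eqref{good} and \eqref{gn} become
\begin{equation}\label{n}
n_q\lesssim h^{\frac14},\qquad n_k\lesssim\eps(r),\qquad n_4^2\lesssim n_l^{\frac l2}h^{1-\frac l4}\quad(2<l\le4).
\end{equation}
If $k\le4$, use the last inequality with $l=k$. If $k>4$, use H\"older's inequality $n_4\le n_q^\vartheta n_k^{1-\vartheta}$, where $\frac14=\frac\vartheta q+\frac{1-\vartheta}k$ and $0<\vartheta<1$. In the two cases we get, respectively,
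\[
T\lesssim H_*\,\eps(r)^{\frac k2}h^{\frac32-\frac k4},\qquad\qquad T\lesssim H_*\,\eps(r)^{2-2\vartheta}h^{\frac{1+\vartheta}2}.
\]
Both powers of $h$ are less than $1$. Since $m^{1/\theta}=cr=o(H_*)$, Young's inequality turns \eqref{key} into
\[
\hat G(2+\tau)\le\tfrac12\hat G(2+\tau')+d^{-\kappa}o(H_*),
\]
uniformly in $\tau,\tau'$. The iteration lemma gives $rG(r)=o(r^{(3s+10)/4})$. In particular $G(r)=o(r^6)$.

Now take $\tau=\frac12$, $\tau'=1$. By the bound just proved, $h\to0$ as $r\to\infty$. Using \eqref{n} with $l=q$ we find $T\le ch^{\frac12-\frac q8}H=o(1)H$. Hence \eqref{key} gives
\begin{equation}\label{d}
G(r)\le c\big(G(3r)-G(r)\big)^\gamma+o(1)\big(1+G(3r)\big).
\end{equation}
By Young's inequality, $G(r)\le3^{-7}G(3r)+c$ for large $r$. Iterating this and using $G(r)=o(r^6)$ shows that $G$ is bounded. The right side of \eqref{d} then tends to $0$. So $w$ is constant, and $w=0$ by \eqref{mean}. \hfill$\blacksquare$

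\section{Proof of Theorem \ref{t2}, Corollary \ref{cor} and Theorem \ref{t4}}

We again work with \eqref{sys}, and put
\[
\beta(r)=\Big(\mint_{B(r)}|B|^4dx\Big)^{\frac14}.
\]
In all three statements \eqref{h2} holds and $\sup_{r\ge1}\alpha\beta(r)<\infty$. Constants may depend on these two bounds.

\medskip
\noindent\emph{Step 1. Energy bounds.} We show that for $r\ge1$
\begin{equation}\label{cac}
rG(r)\le c\big(1+r\beta(2r)\big)^2,\qquad r\beta(r)\le c\big(1+M_1(\Psi;2r)\big).
\end{equation}
Rescale by \eqref{sc}. Let $1\le\rho<R\le2$, $d=R-\rho$, $\rho_i=\rho+id/4$ and $X=\|\hat w\|_{L^4(B(\rho_2))}$. Normalize $\hat p$ to have mean zero on $B(\rho_2)$. By \eqref{nec} and the interior Calder\'on--Zygmund estimate for $\Delta\hat p=\nabla\cdot((\hat B\cdot\nabla)\hat B-(\hat u\cdot\nabla)\hat u)$,
\[
\|\hat p\|_{W^{1,6/5}(B(\rho_1))}\lesssim(1+X)\hat G(R)^{\frac12}+X^2 .
\]
The same bound holds for $\hat w\otimes\hat w$, by H\"older's inequality. Test \eqref{en} with a standard cut-off function $\zeta\in C_c^\infty(B(\rho_1))$ equal to $1$ on $B(\rho)$. The pressure and transport terms add up to $\int\hat u\cdot V\,dx$, where
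\[
V=(\hat p+\tfrac12|\hat w|^2)\nabla\zeta-(\hat B\cdot\nabla\zeta)\hat B .
\]
Since $\hat u=\nabla\cdot\hat\Phi$, \eqref{h2} gives $|\int\hat u\cdot V\,dx|\le c\|\nabla V\|_{L^{6/5}}$. The Hall term is $\lesssim\alpha\beta(2r)X\hat G(R)^{1/2}$, and the remaining term is $\lesssim X^2$. Thus
\begin{equation}\label{e}
\hat G(\rho)\le\tfrac14\hat G(R)+cd^{-\kappa}(1+X^2).
\end{equation}

Write $f^\eps=\varrho_\eps*f$ for the standard mollification. We have $|f-f^\eps|\le c(|x|^{-2}1_{B(\eps)})*|\nabla f|$. So for $f=\nabla\cdot F$ and $\rho'+\eps\le2$, Young's convolution inequality gives
\begin{equation}\label{ehr}
\|f\|_{L^4(B(\rho'))}\le c\eps^{\frac14}\|\nabla f\|_{L^2(B(\rho'+\eps))}+c\eps^{-4}M_1(F;2).
\end{equation}
Apply this to $\hat u$ in \eqref{e}, with $\rho'=\rho_2$ and $\eps\le d/2$ a small multiple of a power of $d$. The iteration lemma then gives the first inequality of \eqref{cac}. Applying \eqref{ehr} to both $\hat u$ and $\hat B$ gives in the same way $\hat G(3/2)\le c(1+M_1(\Psi;2r))^2$. The second inequality of \eqref{cac} now follows from \eqref{ehr} with $\rho'=1$, $\eps=\frac12$.

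By \eqref{cac} and \eqref{h3} there is $\delta\in(0,1)$ such that
\begin{equation}\label{dec}
\liminf_{r\to\infty}r^\delta\beta(r)=0 .
\end{equation}
This also holds in Corollary \ref{cor}, after decreasing $\delta$. Indeed, \eqref{cac} uses only a potential on $B(2r)$, which may depend on $r$. We can take $\Psi_{1k}(x)=\int_{-\infty}^{x_1}(1_{B(2r)}B_k)(t,x_2,x_3)\,dt$ and the other entries zero, and then $M_1(\Psi;2r)\le cr^{-2}\int_{B(2r)}|B|\,dx$.

If $G\equiv0$, then $w=0$ by \eqref{mean}, \eqref{h2} and \eqref{dec}. We assume from now on that $G\not\equiv0$ and derive a contradiction. By \eqref{cac}, this assumption gives $r\beta(r)\to\infty$.

\medskip
\noindent\emph{Step 2. Blow-down.} We select radii as one selects P\'olya peaks. The function $F(r)=r^\delta\beta(r)$ is continuous and positive for large $r$, and $rF(r)$ is nondecreasing. For large $n$ let $c_n=\min\{1,F(n)\}$, and choose $R_n>n$ with $F(R_n)<c_n/n$. Let $r_n$ be the largest $r\in[n,R_n]$ with $F(r)=c_n$. Then $R_n>nr_n$ and $F\le c_n$ on $[r_n,R_n]$. With $\beta_n=\beta(r_n)$ and $\Lambda_n=r_n\beta_n$ we therefore have
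\[
\beta(tr_n)\le t^{-\delta}\beta_n\quad(1\le t\le n),\qquad\beta_n\to0,\qquad\Lambda_n\to\infty .
\]
Define
\begin{gather*}
\Phi_n(x)=\Phi(r_nx)-\Phi_{B(r_n)},\qquad U_n=\nabla\cdot\Phi_n,\qquad v_n=U_n/\Lambda_n,\\
b_n(x)=B(r_nx)/\beta_n,\qquad j_n=\nabla\times b_n,\qquad P_n(x)=\big(p(r_nx)-p_{B(r_n)}\big)/\beta_n^2 .
\end{gather*}
By \eqref{sys} there are smooth functions $\phi_n$, with mean zero on $B(1)$, such that
\begin{align}
\nabla P_n&=\nabla\cdot\big(\Lambda_n^{-1}\nabla v_n-v_n\otimes v_n+b_n\otimes b_n\big),\label{mom}\\
\nabla\phi_n&=j_n-U_n\times b_n-\alpha\beta_n\,j_n\times b_n .\label{ohmn}
\end{align}
By \eqref{cac}, for $1\le t\le n/2$,
\begin{equation}\label{bd}
\mint_{B(1)}|b_n|^4=1,\qquad\mint_{B(t)}|b_n|^4\le t^{-4\delta},\qquad\int_{B(t)}\big(|\nabla v_n|^2+|\nabla b_n|^2\big)\le ct^{1-2\delta}.
\end{equation}

We pass to subsequences without further mention. By \eqref{h2}, $\Phi_n\rightharpoonup\Phi_\infty$ in $L^6_{\loc}$. Since $r_n\to\infty$, the bound \eqref{h2} passes to $\Phi_\infty$ on balls of all sizes, so $\Phi_\infty\in BMO$. Put $U=\nabla\cdot\Phi_\infty$, a divergence free distribution.

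As $v_n\to0$ in distributions, \eqref{bd} gives $v_n\rightharpoonup0$ and $b_n\rightharpoonup b$ in $W^{1,2}_{\loc}$, with strong convergence in $L^4_{\loc}$. In particular $b$ satisfies \eqref{bd} for all $t\ge1$, and $b\ne0$.

By \eqref{mom} and \eqref{nec}, $P_n$ is bounded in $L^2_{\loc}$. Moreover $\Delta P_n=\partial_ib_{n,k}\partial_kb_{n,i}-\partial_iv_{n,k}\partial_kv_{n,i}$ is bounded in $L^1_{\loc}$. Hence $(P_n)$ is precompact in $W^{1,l}_{\loc}$ for $l<\frac32$, and $P_n\to P$ strongly in $W^{1,6/5}_{\loc}$. The limit of \eqref{mom} is $\nabla P=(b\cdot\nabla)b$, that is,
\begin{equation}\label{mhs}
\nabla\pi=j\times b,\qquad\text{where }j=\nabla\times b,\quad\pi=P-\tfrac12|b|^2\in W^{1,3/2}_{\loc}.
\end{equation}

\medskip
\noindent\emph{Step 3. Ohm's law and the energy inequality in the limit.} For $g\in W^{1,6/5}_{\loc}$ we define the distribution
\[
gU_k:=\partial_i(g\Phi_{\infty,ik})-\Phi_{\infty,ik}\partial_ig .
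\]
All products with $U$ are meant in this sense. In distributions we have $gU^\eps\to gU$, and
\begin{equation}\label{rule}
g_nU_n\to gU\qquad\text{whenever }g_n\to g\text{ strongly in }W^{1,6/5}_{\loc}.
\end{equation}

The difference $e_n=b_n-b$ tends to zero only weakly in $W^{1,2}_{\loc}$. Let $S_{kl}$ be the weak limit of $-\Phi_{n,ik}\partial_ie_{n,l}$ in $L^{3/2}_{\loc}$. For $g\in W^{1,2}_{\loc}$,
\[
gU_{n,k}e_{n,l}=\partial_i(g\Phi_{n,ik}e_{n,l})-\Phi_{n,ik}e_{n,l}\partial_ig-g\Phi_{n,ik}\partial_ie_{n,l}\to gS_{kl},
\]
because $e_n\to0$ in $L^3_{\loc}$. With $\sigma=S_{kk}$ and $\E_i=\epsilon_{ikl}S_{kl}$ this gives
\begin{equation}\label{def}
g\,U_n\cdot e_n\to g\sigma,\qquad g\,U_n\times e_n\to g\E .
\end{equation}

The uniformity in $x$ of \eqref{h2} makes $S$ square integrable. Indeed, for any cube $Q$ we have $\int_Q\nabla e_n\to0$, so we may replace $\Phi_n$ by $\Phi_n-(\Phi_n)_Q$ in computing $S_Q$. The Cauchy--Schwarz inequality and \eqref{h2} give
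\[
|Q|\,|S_Q|^2\le c\liminf_{n\to\infty}\int_Q|\nabla e_n|^2 .
\]
Sum over the cubes of a dyadic grid that lie in $B(t)$, and let the mesh tend to zero. By Fatou's lemma and \eqref{bd},
\begin{equation}\label{lim}
\mint_{B(t)}|b|^4\le t^{-4\delta},\qquad\int_{B(t)}\big(|\nabla b|^2+|S|^2\big)\le ct^{1-2\delta}\qquad(t\ge1).
\end{equation}

The right side of \eqref{ohmn} is bounded in $W^{-1,3/2}_{\loc}$. By \eqref{nec}, $\phi_n\rightharpoonup\phi$ in $L^{3/2}_{\loc}$. Equation \eqref{ohmn} also implies $\nabla\cdot(\phi_nb_n)=j_n\cdot b_n$. Passing to the limit in both equations, we obtain
\begin{equation}\label{ohm}
\nabla\phi=j-\E-U\times b,\qquad\nabla\cdot(\phi b)=j\cdot b .
\end{equation}

In the present variables \eqref{en} reads
\begin{align*}
|\nabla v_n|^2+|\nabla b_n|^2=\nabla\cdot\Big[&\nabla\frac{|v_n|^2+|b_n|^2}2-\Big(P_n+\frac{|v_n|^2+|b_n|^2}2\Big)U_n\\
&+(U_n\cdot b_n)b_n+\alpha\beta_n(j_n\times b_n)\times b_n\Big].
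\end{align*}
The Hall term tends to zero since $\beta_n\to0$. Insert $b_n=b+e_n$. We have $P_n\to P$, $|v_n|^2\to0$ and $e_n\otimes e_n\to0$ strongly in $W^{1,6/5}_{\loc}$. So \eqref{rule} applies to all terms containing $U_n$ except those linear in $e_n$. For these, \eqref{def} gives
\begin{align*}
-(b\cdot e_n)U_n+(U_n\cdot b)e_n+(U_n\cdot e_n)b&=(U_n\times e_n)\times b+(U_n\cdot e_n)b\\
&\to\E\times b+\sigma b .
\end{align*}
On the left side we use lower semicontinuity. With the identities $(U\cdot b)b=|b|^2U+(U\times b)\times b$ and $|\nabla b|^2-\frac12\Delta|b|^2=|j|^2+\nabla\cdot(j\times b)$, we arrive at the distributional inequality
\begin{equation}\label{enlim}
|j|^2\le\nabla\cdot\big[-\pi U-(j-\E-U\times b)\times b+\sigma b\big].
\end{equation}

\medskip
\noindent\emph{Step 4. Mollification.} For $g\in W^{1,2}_{\loc}$ let
\[
\Gamma_\eps g(x)=\Big(\mint_{B(x,\eps)}\big(|\nabla g(y)|^2+\eps^{-2}|g(y)-g(x)|^2\big)dy\Big)^{\frac12}.
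\]
The function $(\Gamma_\eps g)^2$ is bounded by the convolution of $|\nabla g|^2$ with a positive measure of mass $2$ on $B(\eps)$. So these functions are locally uniformly integrable, and
\begin{equation}\label{com}
\omega_\eps\Gamma_\eps g\to0\text{ in }L^2_{\loc}\qquad\text{if }|\omega_\eps|\le c\text{ and }\omega_\eps\to0\text{ a.e.}
\end{equation}
From the definition of $gU$,
\begin{align*}
&(gU_k)^\eps(x)-g(x)U_k^\eps(x)\\
&\qquad=-\int\big(\Phi_\infty(y)-(\Phi_\infty)_{B(x,\eps)}\big)_{ik}\,\partial_{y_i}\big[\varrho_\eps(x-y)(g(y)-g(x))\big]dy .
\end{align*}
This is bounded by $c\,\omega_\eps(x)\Gamma_\eps g(x)$, where $\omega_\eps(x)$ is the $L^2$ mean oscillation of $\Phi_\infty$ on $B(x,\eps)$. As $\Phi_\infty\in BMO$, \eqref{com} applies by Lebesgue's differentiation theorem. So \eqref{ohm} gives
\begin{equation}\label{ohme}
\nabla\phi^\eps=j-\E-U^\eps\times b+R_\eps,\qquad R_\eps\to0\text{ in }L^2_{\loc}.
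\end{equation}

We draw three conclusions. First, multiply \eqref{ohme} by $b$ and let $\eps\to0$. Comparing with the second equation of \eqref{ohm}, we find
\begin{equation}\label{perp}
\E\cdot b=0\qquad\text{a.e.}
\end{equation}

Second, multiply \eqref{ohme} by $j$. By \eqref{mhs}, $j\cdot(U^\eps\times b)=-U^\eps\cdot\nabla\pi$, so
\begin{equation}\label{meanen}
j\cdot\nabla\phi^\eps-U^\eps\cdot\nabla\pi\to|j|^2-j\cdot\E\qquad\text{in }L^1_{\loc}.
\end{equation}
The left side is the divergence of $-\pi U^\eps-\nabla\phi^\eps\times b$. By \eqref{ohme}, this field tends to $-\pi U-(j-\E-U\times b)\times b$ in distributions. Hence \eqref{enlim} reduces to
\begin{equation}\label{fl}
j\cdot\E\le\nabla\cdot(\sigma b).
\end{equation}
The point of \eqref{fl} is that the flux $\sigma b$ is tangent to the level sets of $\pi$.

Third, write $U=\nabla\times A$ with $\nabla\cdot A=0$ and $A\in BMO$. One may take $A=\nabla\times(-\Delta)^{-1}\nabla\cdot\Phi_\infty$, since second order Riesz transforms are bounded on $BMO$ \cite[Chapter IV]{st}. Any constant vector may be added to $A$. We have
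\begin{gather*}
-U^\eps\times b=\nabla(A^\eps\cdot b)-A_i^\eps\nabla b_i-(b\cdot\nabla)A^\eps,\\
\nabla\cdot\big((b\cdot\nabla)A^\eps\big)=\nabla\cdot\big((A^\eps\cdot\nabla)b\big).
\end{gather*}
Taking the divergence of \eqref{ohme} and letting $\eps\to0$, we get
\begin{equation}\label{lap}
\Delta(\phi-A\cdot b)=-\nabla\cdot\big(\E+A_i\nabla b_i+(A\cdot\nabla)b\big).
\end{equation}
Thus $\phi-A\cdot b\in W^{1,l}_{\loc}$ for every $l<2$. In particular $\phi\in L^2_{\loc}$.

\medskip
\noindent\emph{Step 5. The energy between pressure surfaces.} Let $\chi:\R\to[0,1]$ be smooth with bounded derivative, and put $z=\chi(\pi)$. We show that
\begin{equation}\label{ren}
z|j|^2\le\nabla\cdot(zZ),\qquad Z:=\phi j+\nabla\pi\times A+\sigma b .
\end{equation}

By \eqref{mhs}, $b\cdot\nabla z=j\cdot\nabla z=0$ a.e. Since $z\in W^{1,3/2}_{\loc}$ and $b\in L^3_{\loc}$, this gives $\nabla\cdot(zb)=0$. For $j$ we truncate. Let $\xi\in C_c^\infty(\R)$ equal $1$ near $0$, and put $z_K=z\,\xi(|b|/K)$. Then $z_K\in W^{1,2}_{\loc}$, because $|\nabla z|\le c|j||b|$. Hence
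\[
|\nabla\cdot(z_Kj)|=|j\cdot\nabla z_K|\le cK^{-1}|j||\nabla b| .
\]
Letting $K\to\infty$ gives $\nabla\cdot(zj)=0$.

Let $0\le\eta\in C_c^\infty(\R^3)$. Multiply \eqref{meanen} by $\eta z$ and integrate by parts, using $\nabla\cdot(zj)=0$, $U^\eps=\nabla\times A^\eps$ and $\nabla\times(z\nabla\pi)=0$. In the limit,
\begin{equation}\label{r1}
\int\eta z\big(|j|^2-j\cdot\E\big)dx=-\int z\big(\phi j+\nabla\pi\times A\big)\cdot\nabla\eta\,dx .
\end{equation}
Next, $\nabla\cdot b=\nabla\cdot(zb)=0$ implies
\[
b(x)\cdot\nabla z^\eps(x)=\int\big(b(x)-b(y)\big)\cdot\nabla\varrho_\eps(x-y)\,\big(z(y)-z(x)\big)dy .
\]
This is bounded by $c\,\omega_\eps\Gamma_\eps b$, where now $\omega_\eps(x)^2$ is the mean of $|z-z(x)|^2$ on $B(x,\eps)$. By \eqref{com}, $b\cdot\nabla z^\eps\to0$ in $L^2_{\loc}$. Since $\sigma\in L^2_{\loc}$, testing \eqref{fl} with $\eta z^\eps$ gives in the limit
\[
\int\eta z\,j\cdot\E\,dx\le-\int z\sigma\, b\cdot\nabla\eta\,dx .
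\]
Adding \eqref{r1} proves \eqref{ren}.

\medskip
\noindent\emph{Step 6. The flux at infinity.} For $t\ge1$ put
\begin{gather*}
\tilde b(x)=t^\delta b(tx),\qquad\tilde S(x)=t^{1+\delta}S(tx),\qquad\tilde A(x)=A(tx)-A_{B(t)},\\
\tilde\pi(x)=t^{2\delta}\pi(tx),\qquad\tilde\phi(x)=t^\delta\phi(tx).
\end{gather*}
These functions satisfy \eqref{mhs}, \eqref{ohm} and \eqref{lap}, with $\tilde U=\nabla\times\tilde A$. In this step ``bounded'' means bounded independently of $t$. By \eqref{lim} and $A\in BMO$, on $B(4)$ the field $\tilde b$ is bounded in $W^{1,2}$, $\tilde S$ in $L^2$, and $\tilde A$ in every $L^l$ with $l<\infty$.

By \eqref{nec}, the oscillations $M_1(\tilde\pi;4)$ and $M_1(\tilde\phi;4)$ are bounded. Hence
\[
|\pi_{B(t')}-\pi_{B(t)}|\le ct^{-2\delta},\qquad|\phi_{B(t')}-\phi_{B(t)}|\le ct^{-\delta}\qquad(t\le t'\le4t),
\]
and these means converge as $t\to\infty$. Adding constants to $\pi$ and $\phi$ does not affect \eqref{mhs}, \eqref{ohm} or \eqref{enlim}, so we may assume that both limits are zero. Summing over dyadic radii then shows that $\tilde\pi$ and $\tilde\phi$ are bounded in $L^1(B(4))$.

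Let $k=6/\delta>6$ and $\frac1l=\frac12+\frac1k$. By \eqref{lap}, $\tilde\phi-\tilde A\cdot\tilde b$ is bounded in $W^{1,l}(B(2))$. By Fubini's theorem and Chebyshev's inequality there is a set $I_t\subset(1,2)$ of positive measure such that, for $\rho\in I_t$ and $\Sigma=\partial B(\rho)$, the following are bounded:
\begin{gather*}
\|\tilde b\|_{W^{1,2}(\Sigma)},\quad\|\tilde j\|_{L^2(\Sigma)},\quad\|\tilde S\|_{L^2(\Sigma)},\quad\|\tilde A\|_{L^{2k}(\Sigma)},\\
\|\tilde\pi\|_{W^{1,1}(\Sigma)},\quad\|\tilde\phi-\tilde A\cdot\tilde b\|_{W^{1,l}(\Sigma)} .
\end{gather*}
We may also assume that \eqref{mhs} holds a.e.\ on $\Sigma$. On the sphere, $W^{1,2}\subset L^{2k}$ and $W^{1,l}\subset L^k$. We obtain in turn bounds for $\tilde b$ in $L^{2k}(\Sigma)$, for $\tilde\phi$ in $L^k(\Sigma)$, for $\nabla\tilde\pi=\tilde j\times\tilde b$ in $L^l(\Sigma)$, and for $\tilde\pi$ in $L^k(\Sigma)$.

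Let $Z_t$ be the field $Z$ with $A-A_{B(t)}$ in place of $A$. Then
\[
t^{1+2\delta}Z_t(tx)=\tilde\phi\,\tilde j+(\tilde j\times\tilde b)\times\tilde A+\tilde\sigma\tilde b
\]
is bounded in $L^l(\Sigma)\subset L^{3/2}(\Sigma)$. Fix $a>0$ and let $E_a=\{|\pi|>a\}\cup\{|\phi|>a\}$. By Chebyshev's inequality, the set of $x\in\Sigma$ with $tx\in E_a$ has area at most $c(a)t^{-\delta k}=c(a)t^{-6}$. H\"older's inequality now gives
\begin{equation}\label{flux}
\int_{\partial B(\rho t)\cap E_a}\big(|Z_t|+|j|\big)dS\le c(a)\,t^2\cdot t^{-1}\cdot(t^{-6})^{\frac13}=c(a)t^{-1}\qquad(\rho\in I_t).
\end{equation}

\medskip
\noindent\emph{Step 7. Conclusion.} Choose $\chi=0$ on $[-a,a]$ and $\chi=1$ outside $[-2a,2a]$. By \eqref{ren} and \eqref{flux}, for a.e.\ $\rho\in I_t$,
\[
\int_{B(\rho t)}\chi(\pi)|j|^2dx\le\int_{\partial B(\rho t)}\chi(\pi)|Z_t|\,dS\le c(a)t^{-1}.
\]
Letting $t\to\infty$ and then $a\to0$ shows that $j=0$ a.e.\ on $\{\pi\ne0\}$. On $\{\pi=0\}$ we have $\nabla\pi=0$ a.e. By \eqref{mhs}, therefore, $\nabla\pi=j\times b=0$ a.e.\ in $\R^3$.

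So $j$ is parallel to $b$ where $b\ne0$, while $j=0$ a.e.\ on $\{b=0\}$. By \eqref{perp}, $j\cdot\E=0$ a.e. Now \eqref{meanen} says that $j\cdot\nabla\phi^\eps\to|j|^2$ in $L^1_{\loc}$. For every $f\in C^1(\R)$ with $f$ and $f'$ bounded, we can thus pass to the limit in $\nabla\cdot(f(\phi^\eps)j)=f'(\phi^\eps)\,j\cdot\nabla\phi^\eps$ and get
\begin{equation}\label{last}
\nabla\cdot\big(f(\phi)j\big)=f'(\phi)|j|^2 .
\end{equation}
Take $f=0$ on $[-a,a]$ and $f'>0$ elsewhere. Integrating \eqref{last} over $B(\rho t)$ and using \eqref{flux} as before, we find $j=0$ a.e.\ on $\{\phi\ne0\}$. Then take $f=\arctan$. The left side of \eqref{last} vanishes, so $j=0$ a.e.\ in $\R^3$.

Thus $b$ is harmonic, and \eqref{lim} forces $b=0$. This contradicts Step 2 and completes the proof. \hfill$\blacksquare$

\end{document}
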